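\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\qin}{\mathbf q_{\mathrm{in}}}
\newcommand{\qout}{\mathbf q_{\mathrm{out}}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{problem}[lemma]{Problem}

\begin{document}

\title[Airy and Pearcey limits for permutations]
{Airy and Pearcey limits for permutations without long decreasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diagram of a uniformly random permutation in $S_n$ avoiding the decreasing pattern of length $d+1$, where $d$ tends to infinity with $n$, however slowly. If $2\sqrt n-d\gg n^{1/4}$, the outer layers of the diagram converge to the Airy line ensemble, and the largest displacement of an entry has the GOE Tracy--Widom limit. The diagram has a second, inner boundary, which cuts off a corner where the constraint is not attained. In the whole range $2\sqrt n-d\gg n^{1/6}$ we prove that the lengths of decreasing subsequences have Airy fluctuations in this corner, while on the inner boundary they converge to individual curves of the Pearcey process. For $d$ proportional to $\sqrt n$ the latter fluctuations have order $n^{1/8}$, and we give a formula for their law.
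\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $\pi_n$ be chosen uniformly among the permutations in $S_n$ with no decreasing subsequence longer than $d=d(n)$. Its \emph{diagram} is the set of points $(i/n,\pi_n(i)/n)$ in the unit square. For $p=(x,t)$, let $\lambda^-(p)$ and $\lambda^+(p)$ be the Robinson--Schensted shapes of the parts of the diagram lying in the rectangles
$$(x,1]\times[0,t]\qquad\text{and}\qquad[0,x]\times(t,1],$$
respectively. Together they have at most $d$ rows. We arrange their columns in one weakly decreasing sequence: for $l\geq1$ put
\begin{align*}
c_l(p)&=\text{length of column $l$ of }\lambda^-(p),\\
c_{1-l}(p)&=d-\big(\text{length of column $l$ of }\lambda^+(p)\big).
\end{align*}

If we repeatedly remove the right-to-left minima of $\pi_n$, we split the diagram into at most $d$ increasing \emph{layers}, and $c_1(p)$ counts the layers which enter the rectangle south-east of $p$. The longest decreasing subsequence into which $p$ can be inserted has length $d-(c_0(p)-c_1(p))$. Thus $c_0-c_1$ measures the slack in the constraint at $p$.

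\begin{problem}
Find the scaling limits of the layers of $\pi_n$, and of the variables $c_l(p)$, when $n$ and $d$ both tend to infinity.
\end{problem}

\subsection{Case of fixed $d$}
\'Sniady \cite{Sniady} proved that for fixed $d$ the rows of $\lambda^+(1,0)$, the shape of the whole permutation, fluctuate like the spectrum of a traceless GUE matrix. He asked for a direct link between this case and that of unrestricted permutations, where random matrices also appear. Hoffman, Rizzolo and Slivken \cite{HRS} described the diagram, again for fixed $d$. It is a union of $d$ increasing subsequences which converge to the eigenvalues of a traceless Hermitian Brownian bridge.

\subsection{Case of $d$ comparable to $\sqrt n$}
By the theorem of Baik, Deift and Johansson \cite{BDJ}, the fraction of $S_n$ which satisfies our constraint tends to zero exactly when $(2\sqrt n-d)/n^{1/6}\to\infty$. For $d\sim\alpha\sqrt n$ with $\alpha<2$ it is exponentially small, with a known rate \cite{DZ}. The layers then form a continuum version of the five-vertex model. De Gier, Kenyon and Watson \cite{dGKW} found that this model has a liquid phase and also a phase in which the surface tension is not strictly convex; see also \cite{KP}, and \cite{Colomo} for recent work towards its arctic curves. We know of no earlier limit theorem for the layers of $\pi_n$ with growing $d$, or for the fluctuations on the border between these two phases.

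\subsection{The main results: all intermediate values of $d$}
For $d<2\sqrt n$ put
\begin{equation}\label{eq:theta}
\theta=\frac nd+\frac d4,\qquad b=\frac d{2\theta}=\frac{2d^2}{4n+d^2}\in(0,1).
\end{equation}
Convergence of processes always means convergence of finite-dimensional distributions.

Both limit processes are determinantal, with a kernel of the form
\begin{multline}\label{eq:K}
K(\tau,\sigma;\tau',\sigma')=\int\frac{dZ}{2\pi i}\int_{\mathcal C}\frac{dW}{2\pi i}\,
\frac{e^{f_{\tau,\sigma}(Z)-f_{\tau',\sigma'}(W)}}{Z-W}\\
-\mathbf 1_{\tau>\tau'}\int_{i\R}\frac{dZ}{2\pi i}\,e^{f_{\tau,\sigma}(Z)-f_{\tau',\sigma'}(Z)}.
\end{multline}
For the \emph{parabolic Airy line ensemble} $\mathcal A_1(\tau)>\mathcal A_2(\tau)>\cdots$, see \cite{PS}, we have
$$f_{\tau,\sigma}(Z)=Z^3/3+\tau Z^2-\sigma Z.$$
Here $Z$ runs over a vertical line far to the right, and $\mathcal C$ is a wedge to its left with directions $\pm2\pi/3$. For the \emph{Pearcey process} \cite{BH,TW}, which describes the closing of a gap in the spectrum of a random matrix, we have
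\begin{equation}\label{eq:fP}
f_{\tau,\sigma}(Z)=-Z^4/4+\tau Z^2-\sigma Z.
\end{equation}
Here $Z\in i\R$ and $\mathcal C=\mathcal C_--\mathcal C_+$, where $\mathcal C_-$ and $\mathcal C_+$ are wedges to the left and to the right of $i\R$, with directions $\pm3\pi/4$ and $\pm\pi/4$. All lines and wedges are oriented upwards.

We begin with the outer boundary. Put
\begin{gather*}
g(y)=\Big(\cosh\tfrac y2-\sqrt{\sinh^2\tfrac y2+b}\Big)^2,\\
\Gamma(y)=\Big(1-\tfrac12e^{-y}\big(g(y)+g'(y)\big),\ \tfrac12e^y\big(g(y)-g'(y)\big)\Big).
\end{gather*}
The curve $\Gamma$ joins $(2b-b^2,0)$ to $(1,(1-b)^2)$.

\begin{theorem}[The outer boundary]\label{theo:edge}
Suppose that $d\to\infty$ and $(2\sqrt n-d)/n^{1/4}\to\infty$. Fix $s\in\R$, and put $y=s\sqrt b$, $\kappa=\big(\theta(g(y)-g''(y))/2\big)^{1/3}$ and
$$p(\tau,\sigma)=\Gamma(y)+\frac{\kappa^2\tau}\theta\,(e^{-y},e^y)+\frac{\kappa\sigma}{2\theta}\,(e^{-y},-e^y).$$
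\begin{enumerate}
\item[(a)] In the coordinates $(\tau,\sigma)$ the layers of $\pi_n$ converge to the parabolic Airy line ensemble: the process $c_1(p(\tau,\sigma))$ converges to $\#\{l:\mathcal A_l(\tau)>\sigma\}$.
\item[(b)] Take $s=0$, and let $F_1$ be the GOE Tracy--Widom distribution function. Then
$$\PP\Big(\max_i\,(i-\pi_n(i))\leq n(2\sqrt b-b)+\frac{n\kappa}\theta\,\sigma\Big)\longrightarrow F_1(2^{2/3}\sigma).$$
\end{enumerate}
\end{theorem}

For the inner boundary put $\gamma(y)=2\sinh\frac y2\sqrt{\cosh^2\frac y2-b}$ and
$$h_p(y)=b-\gamma(y)+(\tfrac12-x)e^y-(\tfrac12-t)e^{-y}.$$
The equation $h_p'(y)=0$ defines a line in the variable $p=(x,t)$. These lines envelop a convex curve $\Gamma^*$, given by $h_p'(y)=h_p''(y)=0$, which joins $(2b-b^2,0)$ to $(0,2b-b^2)$. The points between $\Gamma^*$ and the corner $(0,0)$ lie on two of the lines.

\begin{theorem}[Main theorem]\label{theo:main}
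Suppose that $d\to\infty$ and $(2\sqrt n-d)/n^{1/6}\to\infty$. Fix $s_1\leq s_2$ and put $y_i=s_i\sqrt{1-b}$. Let $p$ be the point for which $h_p'$ vanishes at $y_1$ and $y_2$, to second order if $y_1=y_2$. With $\kappa$ specified below, put
$$p(\tau)=p-\frac{\kappa^2\tau}\theta\,(e^{-y_1},e^{y_1}),\qquad
\widehat c_l(\tau)=\frac{c_l(p(\tau))-\theta h_p(y_1)}\kappa.$$
\begin{enumerate}
\item[(a)] If $s_1<s_2$ and $\kappa=(\theta h_p''(y_1)/2)^{1/3}$, then $(\widehat c_l)_{l\geq1}$ converges to $(\mathcal A_l)_{l\geq1}$.
\item[(b)] If $s_1=s_2$ and $\kappa=(-\theta h_p'''(y_1)/6)^{1/4}$, then $(\widehat c_l)_{l\in\Z}$ converges to a real-valued process $(\mathcal P_l)_{l\in\Z}$ whose law depends neither on $s_1$ nor on the sequence $d(n)$. The points $\mathcal P_l(\tau)$ form the Pearcey process, and
\begin{equation}\label{eq:law}
\PP(\mathcal P_l(\tau)>\sigma)=\oint_{|\xi|=2}
\frac{\det\big(1+(\xi-1)T_-+(\xi^{-1}-1)T_+\big)}{\xi^l(\xi-1)}\,\frac{d\xi}{2\pi i}.
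\end{equation}
The Fredholm determinant is taken on $i\R$ with the measure $dZ/2\pi i$, and, with $f$ as in \eqref{eq:fP},
$$T_\pm(Z,Z')=\int_{\mathcal C_\pm}\frac{e^{f_{\tau,\sigma}(Z')-f_{\tau,\sigma}(W)}}{(Z-W)(Z'-W)}\,\frac{dW}{2\pi i}.$$
\end{enumerate}
\end{theorem}

Reflections in the two diagonals of the square give the corresponding statements for the other two corners and for the columns of $\lambda^+$. Both theorems are proved in Section \ref{sec:proof}.

\subsection{The extreme cases revisited}
At the middle of $\Gamma^*$ we have $x=t=\frac12(1-\sqrt{1-b})$, and Theorem \ref{theo:main} gives
$$\frac{c_1-d/2}\kappa\to\mathcal P_1(0),\qquad
\frac{c_0-c_1}\kappa\to\mathcal P_0(0)-\mathcal P_1(0)>0,\qquad
\kappa=\frac{d^{1/4}}{2(1-b)^{1/8}}.$$
This scale is bounded for fixed $d$ and has order $n^{1/8}$ for $d\sim\alpha\sqrt n$. It reaches the scale $n^{1/6}$ of \cite{BDJ} exactly when $2\sqrt n-d$ has order $n^{1/6}$.

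For $d\ll\sqrt n$, the centering and the scale in Theorem \ref{theo:edge}(b) are asymptotic to $d\sqrt{2n}$ and $d^{1/3}\sqrt{n/2}$. These are the values suggested by letting $d\to\infty$ in the limit process of \cite{HRS}.

\subsection{Idea of the proof}
The link between all values of $d$ is an exact identity. As $p$ moves along any up-right path, the pair $(\lambda^+(p),\lambda^-(p))$ moves like $d$ non-colliding random walk bridges. This is a short consequence of Fomin's growth diagrams in the form given by Krattenthaler \cite{Kra}. Such pairs of shapes are the staircases of Stembridge \cite{Ste}, which were connected with permutations in \cite{PRW}. The same walks were studied near $b=1$ in \cite{AFvM}, and their limit shape was computed in \cite{PGA}.

The formula of Karlin and McGregor \cite{KM} leads to the orthogonal polynomials of \cite{BDJ}, whose asymptotics we take from \cite{BBD}. Three further steps are needed. First, convergence to the Pearcey kernel does not say which of its infinitely many points is $c_1$, since none of them is extreme. We keep track of the labels by splitting the kernel into two parts. The auxiliary integral in \eqref{eq:law} resembles the one in Johansson's two-time formula \cite{Joh}. Second, a concavity property supplies contours which work uniformly in $d$. Third, we remove the Poissonization by a smoothing argument, which takes the place of the usual monotonicity in $n$.

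\subsection{Final remarks}
We do not treat the interior of the region enclosed by $\Gamma$, $\Gamma^*$ and their mirror images, nor the points where these curves meet. The exponent $1/4$ in Theorem \ref{theo:edge} marks the moment when the corner cut off by $\Gamma$ has area of order $1/n$. We expect it to be sharp, but do not prove this.

\section{Proof of the main results}\label{sec:proof}

Let $\PP_\theta$ be the law of a Poisson process of intensity $\theta^2$ in the unit square, conditioned to have no decreasing chain of more than $d$ points. Let $N$ be the number of points. Given $N=n$, their relative order is distributed as $\pi_n$ and is independent of the two sets of coordinates, which are independent uniform samples.

In the lemmas below, $\lambda^\pm$ and $c_l$ refer to this point process. Until Lemma \ref{lem:depoisson}, $\theta$ and $d$ are free parameters with $b=d/2\theta<1$. Under \eqref{eq:theta}, the hypotheses of Theorems \ref{theo:edge} and \ref{theo:main} are equivalent to
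\begin{equation}\label{eq:range}
d(1-b)^2\to\infty\qquad\text{and}\qquad d(1-b)^{3/2}\to\infty,
\end{equation}
respectively. The positive constants $c,C$ never depend on $\theta$ or $d$.

\subsection{Exact formulas}

\begin{lemma}\label{lem:walks}
The complement in $\Z$ of $\{c_l(p)-l:l\in\Z\}$ consists of $d$ sites, which we call particles. Let $p$ move along a continuous up-right path from $(0,0)$ to $(1,1)$. Under $\PP_\theta$ the particles move as independent walks started at $0,\dots,d-1$, jumping by $+1$ at rate $\theta\,dx$ and by $-1$ at rate $\theta\,dt$, conditioned never to collide and to return to their starting sites. If $N(p,k)$ is the number of particles in $(-\infty,k)$, then
\begin{equation}\label{eq:label}
c_l(p)-l\geq k\iff N(p,k)-k\geq l.
\end{equation}
\end{lemma}

\begin{proof}
An up-right lattice path cuts the $n\times n$ board into two Ferrers boards. By \cite[Section 2]{Kra}, the placements of non-attacking rooks on a Ferrers board correspond bijectively to sequences of Young diagrams along its border which begin and end with $\emptyset$. The diagram at a vertex is the Robinson--Schensted shape of the rectangle spanned by that vertex and the corner of the board. At each step it stays the same or changes by one box, in the same direction as the rectangle. It changes exactly when the row or column just crossed contains a rook.

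Two such placements form a permutation if and only if each row and each column is used by exactly one of them. Hence permutations correspond to sequences of pairs $(\lambda^+,\lambda^-)$ with the following steps. At a step to the right, either $\lambda^+$ gains a box or $\lambda^-$ loses one. At a step up, either $\lambda^+$ loses a box or $\lambda^-$ gains one.

The two parts of a decreasing subsequence which lie in the two boards are separated by some vertex of the path. Thus the permutation satisfies our constraint if and only if every pair has at most $d$ rows in total. Such pairs correspond bijectively to weakly decreasing vectors
$$\mu=(\lambda^+_1,\lambda^+_2,\dots,0,\dots,0,\dots,-\lambda^-_2,-\lambda^-_1)\in\Z^d.$$
The allowed steps are exactly those which raise, respectively lower, one coordinate of $\mu$ by one. The sites $\mu_i+d-i$ are therefore non-colliding particles, and the empty sites are the numbers $c_l-l$.

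For the Poisson process, the ordered coordinates of the points give the times of the jumps. They carry $\theta^{2N}$ times the Lebesgue measure, which is also the weight of a trajectory of the independent walks. Finally, $c_l=0$ for large $l$. Counting the empty sites to the left of $k$ therefore gives $N(p,k)-k=\max\{l:c_l-l\geq k\}$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto the polynomials of degree less than $d$, for the weight $e^{\theta(z+1/z)}$ on the unit circle. Put $\omega(z)=z^{-d}e^{\theta(z+1/z)}$. Let $(\bp,\bq)$ be the columns of the standard Riemann--Hilbert matrix of the orthogonal polynomials for this weight \cite{BDJ}. Thus $\bp$ is a polynomial vector whose first entry is the monic orthogonal polynomial of degree $d$. The column $\bq$ equals $\qin$ inside the circle and $\qout=O(z^{-d})$ outside it, each analytic in its domain, and
\begin{equation}\label{eq:jump}
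\qin-\qout=\omega\bp,\qquad\det(\bp,\qin)=\det(\bp,\qout)=1.
\end{equation}
In particular $\qin$ and $\qout$ extend analytically to $\C\setminus\{0\}$. The Christoffel--Darboux formula reads
\begin{equation}\label{eq:CD}
\Pi F(z)=\oint\frac{\det(\bp(z),\omega(w)\bp(w))}{w-z}\,F(w)\,\frac{dw}{2\pi i}.
\end{equation}

Let $P_-$ and $P_+$ be the projections onto the negative and the non-negative powers of $z$, and define
$$Q_-F=\det\big(\bp,P_-(\qin F)\big),\qquad Q_+F=\det\big(\bp,P_+(\qout F)\big).$$
Substituting \eqref{eq:jump} into \eqref{eq:CD} and taking the residue at $w=z$ gives
$$Q:=1-\Pi=Q_-+Q_+.$$

Take points $p_j=(x_j,t_j)$ with $p_1\leq\dots\leq p_J$ coordinatewise, integers $k_j$ and non-zero complex numbers $\xi_j$. Put $N_j=N(p_j,k_j)$ and
$$e_j(z)=e^{\theta(x_jz+t_j/z)}z^{-k_j},\qquad\chi_j=e_j^{-1}P_-e_j.$$
For an idempotent $\chi$ we write $\xi^\chi=1+(\xi-1)\chi$.

\begin{lemma}\label{lem:det}
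We have
\begin{align}
\E_\theta\prod_j\xi_j^{N_j}&=\det\big(1+\Pi(\xi_J^{\chi_J}\cdots\xi_1^{\chi_1}-1)\big),\label{eq:particles}\\
\E_\theta\prod_j\xi_j^{N_j-k_j}&=\det\big(1+Q_-(\xi_1^{1-\chi_1}\cdots\xi_J^{1-\chi_J}-1)\label{eq:holes}\\
&\hspace{5em}+Q_+(\xi_1^{-\chi_1}\cdots\xi_J^{-\chi_J}-1)\big).\notag
\end{align}
\end{lemma}

\begin{proof}
Represent the site $k$ by $z^k$. Up to a constant, a single walk then evolves by multiplication by $e^{\theta(z\Delta x+\Delta t/z)}$. Put $\mathcal G=\xi_J^{\chi_J}\cdots\xi_1^{\chi_1}$. By Lemma \ref{lem:walks} and the Karlin--McGregor and Cauchy--Binet formulas, the left side of \eqref{eq:particles} equals
$$\frac{\det\big([z^l]\,e^{\theta(z+1/z)}\mathcal Gz^i\big)_{0\leq i,l<d}}{\det\big([z^l]\,e^{\theta(z+1/z)}z^i\big)_{0\leq i,l<d}}.$$
This is the determinant of $\Pi\mathcal G$ on the range of $\Pi$, which proves \eqref{eq:particles}.

We next check that
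$$Q_-^2=Q_-,\qquad Q_-\Pi=0,\qquad\Pi Q_-=0.$$
The first identity follows from \eqref{eq:jump} and from $P_-HP_-=P_-H$, valid for $H$ analytic in the disc. The second holds because $\qin$ is analytic in the disc. For the third we need $\oint z^i\omega\,Q_-F\,dz=0$ for $0\leq i<d$. Now
$$\omega\,Q_-F=-\det\big(\qin,P_+(\qin F)\big)-\det\big(\qout,P_-(\qin F)\big).$$
The first term is analytic inside the circle. The second is analytic outside it and is $O(z^{-d-1})$. So the integrals vanish.

The operators $\chi_j-P_-$ and $Q_--P_-$ have analytic kernels, so they are of trace class. The first has trace $-\oint(e_j'/e_j)\,dz/2\pi i=k_j$. The second has trace zero, since its kernel $(\det(\bp(z),\qin(w))-1)/(z-w)$ is analytic in the bidisc.

Put $\Xi=\prod_j\xi_j$ and $B=\mathcal G\,\Xi^{-Q_-}$. Applying $\det(e^Se^{-T})=e^{\Tr(S-T)}$ repeatedly gives $\det B=\prod_j\xi_j^{k_j}$. Since $B\Pi=\mathcal G\Pi$, the right side of \eqref{eq:particles} equals
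$$\det(Q+B\Pi)=\det B\,\det(B^{-1}Q+\Pi)=\det B\,\det\big(1+Q(B^{-1}-1)\big).$$
As $QB^{-1}=(\Xi Q_-+Q_+)\mathcal G^{-1}$, we obtain \eqref{eq:holes}.
\end{proof}

\subsection{Asymptotics}
Let $\Sigma=\{e^{i\varphi}:\cos\varphi\geq1-2b\}$. Its endpoints $a,\bar a$ satisfy $|a-\bar a|=4\sqrt{b(1-b)}$. Put
$$\beta(z)=\Big(\frac{z-a}{z-\bar a}\Big)^{1/4},\qquad\varpi=|\beta|+|\beta|^{-1}.$$
We use the following outcome of the Riemann--Hilbert analysis of \cite[Section 6]{BDJ}, which was made uniform in $b$ in \cite[Section 3]{BBD}. There the normalized matrix $(\bp,\bq)$ is shown to be $1+o(1)$ times an explicit parametrix. Near $a$ and $\bar a$, part (i) is the usual bound on the Airy functions in that parametrix.

\begin{fact}\label{fact}
Suppose that $d(1-b)^{3/2}\to\infty$. There is a symmetric probability measure $\nu$ on $\Sigma$ such that, for a suitable constant, the functions
$$G(z)=2b\int\log(z-v)\,d\nu(v)+\mathrm{const},\qquad\Phi=G+\tfrac12(z+1/z)-b\log z$$
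satisfy $\Re\Phi=0$ on $\Sigma$ and
\begin{equation}\label{eq:Phi}
z\Phi'(z)=\sqrt{\big(\tfrac12(z+1/z)+b\big)^2-(1-b)^2}.
\end{equation}
The root is cut along $\Sigma$ and is asymptotic to $z/2$ at infinity. There is also a matrix $(\mathbf n_1,\mathbf n_2)$ of determinant one, whose entries are fixed linear combinations of $\beta^{\pm1}$ and whose first entry is $(\beta+\beta^{-1})/2$. After $(\bp,\bq)$ is multiplied on the left by a constant diagonal matrix of determinant one, the following hold.
\begin{enumerate}
\item[(i)] Everywhere, $|\bp|\leq C\varpi|e^{\theta G}|$ and $|\bq|\leq C\varpi|e^{-\theta G}|$.
\item[(ii)] Uniformly at distance at least $c|a-\bar a|$ from $a$ and $\bar a$,
$$\bp=e^{\theta G}(\mathbf n_1+o(1)),\qquad\bq=e^{-\theta G}(\mathbf n_2+o(1)).$$
In a lens around $\Sigma$, of diameter $O(\sqrt b)$, the error in the first formula is instead $o(1)+O(e^{-2\theta\Re\Phi})$.
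\item[(iii)] The continuation of $e^{-\theta G}\mathbf n_2$ across $\Sigma$ from inside the circle is $\omega e^{\theta G}\mathbf n_1$.
\end{enumerate}
\end{fact}

The diagonal matrix does not change $\Pi$ or $Q_\pm$. We write $z=re^{i\varphi}$ and $X=\cos\varphi$.

\begin{lemma}\label{lem:concave}
For $r\neq1$ the function $\Re\Phi$ is strictly concave in $X$. For $r=1$ it is increasing and strictly concave for $X\leq1-2b$, and it vanishes for $X\geq1-2b$.
\end{lemma}

\begin{proof}
We have $\partial_X\Re\Phi=\Im(z\Phi')/\sin\varphi$. For $r=1$ and $X<1-2b$ this equals $\sqrt{1-2b/(1-X)}$, which gives the second claim.

Since $\Re\Phi(1/z)=\Re\Phi(z)$, it remains to treat $r>1$. Write $\eta=\frac12(z+1/z)$ and $\eta+b=(1-b)\cosh\alpha$ with $\Re\alpha>0$. Then $z\Phi'=(1-b)\sinh\alpha$. Comparing the imaginary parts of these two equations gives
$$\partial_X\Re\Phi=\sinh(\log r)\coth(\Re\alpha).$$
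With $R=\cosh(\log r)$ and $v=1-2b$ we have
\begin{align*}
2(1-b)\cosh(\Re\alpha)&=|\eta+1|+|\eta-v|\\
&=R+X+\sqrt{(X-Rv)^2+(R^2-1)(1-v^2)}.
\end{align*}
This is strictly increasing in $X$, so $\partial_X\Re\Phi$ is strictly decreasing.
\end{proof}

We treat three cases together, each under the relevant condition in \eqref{eq:range}. Fix real numbers $\tau_j,\sigma_j$ for $1\leq j\leq J$.
\begin{enumerate}
\item[(E)] The setting of Theorem \ref{theo:edge}, with $s\leq0$ and distinct $\tau_j$. Put $p_j=p(\tau_j,\sigma_j)$, and let the $k_j$ be fixed. Put $z_*=e^y$, $\ell=\sqrt b$ and $f_j(Z)=-Z^3/3+\tau_jZ^2+\sigma_jZ$.
\item[(A)] The setting of Theorem \ref{theo:main}(a). Put $p_j=p(\tau_j)$, $k_j=\lfloor\theta h_p(y_1)+\kappa\sigma_j\rfloor$, $z_*=-e^{y_1}$, $\ell=\sqrt{1-b}$ and $f_j(Z)=Z^3/3+\tau_jZ^2-\sigma_jZ$.
\item[(P)] The setting of Theorem \ref{theo:main}(b), with $p_j,k_j,z_*,\ell$ as in (A) and $f_j(Z)=-Z^4/4+\tau_jZ^2-\sigma_jZ$.
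\end{enumerate}
We allow $\tau_j$, $p_j$ and $k_j$ to be changed by $o(1)$, $o(\kappa/\theta)$ and $o(\kappa)$ respectively, provided that equal points remain equal. We call such changes \emph{negligible}.

Let $m\in\{3,4\}$ be the degree of $f_j$, and put
$$M=\kappa\ell,\qquad z=z_*e^{Z/\kappa},\qquad w=z_*e^{W/\kappa},\qquad E_j=e_je^{\theta G}.$$
We multiply $e_j$ by a constant so that $E_j(z_*)=1$; this does not change $\chi_j$. If $z_*=1$, the value $E_j(z_*)$ and the expansion below refer to the continuation of $G$ from inside the circle.

\begin{lemma}\label{lem:local}
We have $M\to\infty$. For large $M$ the points $p_j$ lie in the open square and form a chain, and $x_j+t_j<1$ unless $z_*=1$. For $|Z|\leq cM$,
\begin{equation}\label{eq:local}
\log E_j=f_j(Z)+O(|Z|^{m+1}/M)+o(1+|Z|^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=g-g''$ in case (E) and $\rho=\gamma'''-\gamma'$ otherwise. With $S=\sinh\frac y2$, differentiation gives
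$$g-g''=g\cdot\Big(\frac b{S^2+b}+\frac{b\cosh\frac y2}{2(S^2+b)^{3/2}}\Big),\qquad
\gamma'''-\gamma'=\frac{3b(1-b)^2\cosh\frac y2}{4(S^2+1-b)^{5/2}}.$$
So $\rho$ is positive on $\R$. Within distance $c\ell$ of the interval $[-C\ell,C\ell]$ it is analytic, with modulus comparable to $\rho(0)$. Here $\rho(0)\asymp(1-b)^2/\ell$ in case (E), and $\rho(0)\asymp b/\ell$ otherwise.

We first take $\tau_j=\sigma_j=0$, with $k_j=0$ in case (E), and we omit rounding. Let $\psi=\theta^{-1}zE_j'/E_j$.

In case (E), formula \eqref{eq:Phi} shows that at $z=e^v$ we have $\psi=g(v)-(1-x)e^v-te^{-v}$. Hence $\psi''-\psi=-\rho$, and the definition of $\Gamma$ says that $\psi(y)=\psi'(y)=0$. It follows that $\log E_j=-Z^3/3+O(|Z|^4/M)$. Moreover $M^3\asymp\theta\rho(0)\ell^3\asymp d(1-b)^2$.

In the other two cases, at $z=-e^v$ we have $\psi=h_p(v)-h_p(y_1)$. Hence $\psi'''-\psi'=-\rho$, and $\psi'$ vanishes at $y_1$ and $y_2$. In case (A) this gives
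$$\psi''(y_1)=\int_{y_1}^{y_2}\frac{\sinh(y_2-v)}{\sinh(y_2-y_1)}\,\rho(v)\,dv\asymp\ell\rho(0).$$
In case (P) it gives $\psi''(y_1)=0$ and $\psi'''(y_1)=-\rho(y_1)$. Taylor's formula yields \eqref{eq:local}, and $M^m\asymp\theta\rho(0)\ell^4\asymp d(1-b)^{3/2}$.

In general, $\tau_j$ adds $2\kappa^2\tau_j(\cosh(Z/\kappa)-1)$ to $\log E_j$. The parameter $\sigma_j$ adds $\kappa\sigma_j\sinh(Z/\kappa)$ in case (E), and $-\sigma_jZ$ otherwise. Negligible changes add $o(1+|Z|^2)$. Since $\kappa\geq M$, this proves \eqref{eq:local}.

Finally, the velocities of $\Gamma$ and $\Gamma^*$ are $\frac12\rho\cdot(e^{-y},e^y)$ and $\frac12\rho\cdot(-e^{-y},e^y)$. Integrating from the ends of the curves shows that the base point is at distance at least $c\ell\rho(0)$ from the sides of the square. On $\Gamma^*$ it also gives $1-x-t\geq c\ell^2\rho(0)$. Both bounds pass to the intersection of two tangents of $\Gamma^*$, by convexity. Since $x+t=1$ at $\Gamma(0)$, in case (E) with $s<0$ we have $1-x-t\geq c\ell\rho(0)$. The points $p_j$ are within $O(\kappa^2/\theta)$ of the base point, which is $O(1/M)$ times these bounds. They are ordered according to $\tau_j$, because $\kappa\to\infty$.
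\end{proof}

We number the points so that $p_1\leq\dots\leq p_J$.

\begin{lemma}\label{lem:limit}
In cases \textup{(E)} and \textup{(A)}, the variables $N_j$ and $N_j-k_j$, respectively, converge jointly to $\#\{l:\mathcal A_l(\tau_j)>\sigma_j\}$.

In case \textup{(P)}, the variables $N_j-k_j$ converge jointly to integer random variables $\mathcal N(\tau_j,\sigma_j)$ whose law depends only on the $\tau_j$ and $\sigma_j$. The generating function of $\mathcal N(\tau,\sigma)$ is the determinant in \eqref{eq:law}. The differences $\mathcal N(\tau,\sigma)-\mathcal N(\tau,\sigma')$ are jointly distributed as the numbers of Pearcey points in $\{\tau\}\times(\sigma,\sigma']$.
\end{lemma}

\begin{proof}
We use \eqref{eq:particles} in case (E) and \eqref{eq:holes} otherwise. Expand the products into words in the $\chi_j$ or in the $1-\chi_j$. Projections attached to the same point are nested, so we may assume that the letters $j_1,\dots,j_q$ of a word belong to distinct points. Write $P_\pm$ as Cauchy integrals. Up to its coefficient, each word then contributes the following kernel with respect to $dz'/2\pi i$:
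\begin{equation}\label{eq:word}
\oint\frac{dw}{2\pi i}\,\frac{\det(\bp(z),\mathbf v(w))}{\epsilon(w-z)\,e_{j_1}(w)}
\oint\prod_{k=1}^{q-1}\frac{e_{j_k}(u_k)\,du_k}{2\pi i\,e_{j_{k+1}}(u_k)}\cdot
\frac{e_{j_q}(z')}{\prod_{k=1}^q\epsilon(u_{k-1}-u_k)}.
\end{equation}
Here $u_0=w$ and $u_q=z'$. The pair $(\mathbf v,\epsilon)$ is $(\omega\bp,1)$ for $\Pi$, $(\qout,1)$ for $Q_+$, and $(\qin,-1)$ for $Q_-$. The variables $z,z'$ lie on one circle. Starting from it, the circles of $u_{q-1},\dots,u_1,w$ are nested outwards if $\epsilon=1$ and inwards if $\epsilon=-1$. By analyticity, the radii do not otherwise affect the Fredholm series.

\emph{The circles.} Fix $A>2+\max_j|\tau_j|$. Place $z,z'$ on the circle $\Re Z=-A$, $A$ or $0$ in case (E), (A) or (P), respectively. By Lemma \ref{lem:concave}, $\log|E_j|$ is concave on this circle as a function of
$$\Theta=2\kappa^2\big(1-\cos(\Im Z/\kappa)\big)\asymp(\Im Z)^2.$$
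By \eqref{eq:local} it converges locally uniformly to $\Re f_j$, which tends to $-\infty$ as $\Theta\to\infty$. Concavity therefore gives, on the whole circle,
\begin{equation}\label{eq:gauss}
|E_j|\leq Ce^{-c|Z|^2}.
\end{equation}

Place the $u_k$ on circles with fixed distinct values of $\Re Z$, within distance $1$ of the value just chosen. In every word $\tau_{j_1}>\dots>\tau_{j_q}$. The function $\log|e_{j_k}/e_{j_{k+1}}|$ is affine in $\Theta$, with slope tending to $\tau_{j_{k+1}}-\tau_{j_k}<0$. So these ratios also satisfy \eqref{eq:gauss}.

\emph{The contour for $w$ when $z_*=1$.} Use the circle $\Re W=A$. The function $\log|\omega e^{\theta G}/e_j|$ is concave in $\Theta$, and by Fact \ref{fact}(iii) it converges to $-\Re f_j$. So $\omega e^{\theta G}/e_j$ satisfies \eqref{eq:gauss} there.

\emph{The contour for $w$ when $z_*\neq1$.} Put $U=\log|E_{j_1}|$. Since $x_{j_1}+t_{j_1}<1$, Lemma \ref{lem:concave} shows that $U$ has a unique maximum on each closed upper half-circle centered at $0$. These maxima form a continuous curve, which we call the \emph{ridge}. It has three useful properties.

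First, $U$ is subharmonic in $\C\setminus\{0\}$, so its value on the ridge is a convex function of $\log r$. Second, for very small and very large $r$ the ridge lies on the positive axis, since $t_{j_1},x_{j_1}>0$. Third, off the real axis and the unit circle the ridge satisfies $\Im(zE_{j_1}'/E_{j_1})=0$. It thus lies in a real algebraic curve of bounded degree. By the Cauchy--Crofton formula, its length in any disc is at most $C$ times the radius of the disc.

Start at $W=2\epsilon A$ and follow a ray of length $\delta M$, where $\delta$ is a small constant. Its direction is $\pi/3$ in case (E). For $\epsilon=1$ and $\epsilon=-1$ it is $0$ and $2\pi/3$ in case (A), and $\pi/4$ and $3\pi/4$ in case (P). The ray does not meet the unit circle, and \eqref{eq:local} gives $U\geq c|W|^m-C$ on it.

From the end of the ray move along a circle to the ridge, or to its mirror image if we are in the lower half-plane. By concavity $U$ does not decrease. Then follow the ridge away from the $z$-circle. Stop on the positive axis, at a very large radius if $\epsilon=1$ and at a very small radius if $\epsilon=-1$. The maximum of $U$ on the $z$-circle is $O(1)$, so by convexity $U\geq cM^m$ everywhere after the ray. Let $\mathcal W$ be this path together with its mirror image. It meets the unit circle either nowhere or only at the ridge points $e^{\pm i\varphi_*}$.

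We claim that the integral over $w$ in \eqref{eq:word} can be replaced by the integral over $\mathcal W$ with $\mathbf v=\bq$, plus or minus the integral over the arc $I=\{e^{i\varphi}:\varphi_*\leq|\varphi|\leq\pi\}$ with $\mathbf v=\omega\bp$. The second term is absent if $\mathcal W$ misses the unit circle.

In case (E), start with $w$ on the unit circle and write $\omega\bp=\qin-\qout$ on the complement of $I$. Move the two terms to the inner and outer parts of $\mathcal W$. In the other cases $\mathcal W$ winds once around $0$, and we move $w$ there directly. On the part of $\mathcal W$ where $\mathbf v\neq\bq$, the difference is $\pm\omega\bp$, and we move its integral to $I$. None of these deformations crosses the other circles, so the claim follows.

On $I$, Fact \ref{fact}(i) gives $|\omega\bp/e_{j_1}|\leq C\varpi e^{-V}$, where
$$V=U-2\theta\Re\Phi=\theta\big((x_{j_1}+t_{j_1}-1)X-\Re\Phi\big)+\mathrm{const}.$$
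By Lemma \ref{lem:concave}, $V\geq U$ and $V$ increases with $|\varphi|$. Hence $V\geq cM^m$ on $I$.

\emph{The limit.} Different contours are at distance at least $c/\kappa$, and $|a-\bar a|\leq4\ell$. The bound on the length of the ridge therefore gives
$$\int_{\mathcal W\cup I}\frac{\varpi(w)\,|dw|}{|w-z|\,|w-u_1|}\leq C\kappa M.$$
Conjugate \eqref{eq:word} by $\varpi e^{\theta G}$ and pass to the variables $Z,Z'$. Our estimates and Fact \ref{fact}(i) bound the resulting kernel by $C\varpi(z')e^{-c|Z'|^2}$. The part of $\mathcal W\cup I$ off the rays contributes at most $Me^{-cM^m}$ times this bound. The function $\varpi$ is bounded for $|Z|\leq cM$, and its integral over any unit interval of $\Im Z$ is $O(M)$. So the bound is uniformly integrable in $Z'$, with uniformly small tails.

For bounded $Z$ and $W$, Fact \ref{fact} gives
$$\det(\bp(z),\mathbf v(w))=e^{\theta(G(z)-G(w))}(1+o(1)),$$
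with $G$ continued from inside if $z_*=1$. Indeed, $\mathbf n_1$ and $\mathbf n_2$ are bounded and analytic for $|Z|\leq cM$. The lens matters only in case (E), where $\theta\Re\Phi\geq c\theta\sqrt b/\kappa\asymp d/M\to\infty$.

By Hadamard's inequality the Fredholm series converge term by term, locally uniformly in the $\xi_j$. The limit is obtained from \eqref{eq:word} by replacing $e_j$ with $e^{f_j}$, the $2\times2$ determinant with $1$, the circles with vertical lines, and the contour for $w$ with a wedge. In case (A) the terms containing $Q_+$ disappear, since their two rays cancel. The limit is continuous in the $\xi_j$, so the random variables converge in distribution. In case (P) with $J=1$, the limit is the determinant in \eqref{eq:law}.

It remains to identify the limits. The substitution $Z\mapsto-Z$ turns case (E) into case (A). There we write each Cauchy factor coming from a projection as
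$$\frac{e^{f_j(Z)-f_j(W)}}{Z-W}=\int_{\sigma_j}^\infty e^{f_{\tau_j,\sigma}(Z)-f_{\tau_j,\sigma}(W)}\,d\sigma.$$
Write \eqref{eq:K} as $K=K_0-K_1$. Let $\Lambda$ be multiplication by $\prod\xi_j-1$, where the product at $(\tau,\sigma)$ runs over the $j$ with $\tau_j=\tau$ and $\sigma_j<\sigma$. The integrals over the $u_k$ produce the strictly triangular kernel $K_1$, and the sum over words is a geometric series. So the limit is
$$\det\big(1+K_0\Lambda(1-K_1\Lambda)^{-1}\big)=\det(1+K\Lambda).$$
This is the standard equivalence of the path-integral and extended-kernel formulas \cite{PS,BCR}, and it gives the Airy counts.

In case (P), suppose that the $\xi_j$ attached to each point have product one. Then only differences of projections at the same point occur. These are integrals over bounded intervals of $\sigma$, for either order of the contours. The same computation now gives $\det(1+K\Lambda)$ for the Pearcey kernel, with $\Lambda$ compactly supported. This proves the last claim.
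\end{proof}

\begin{lemma}\label{lem:goe}
In case \textup{(E)} with $s=0$, put $D=2\sqrt b-b+\kappa(\sigma+o(1))/\theta$. The probability that the triangle $\{x-t>D\}$ contains no point tends to $F_1(2^{2/3}\sigma)$.
\end{lemma}

\begin{proof}
Use the polygonal path through $(0,0)$, $(D,0)$, $(1,1-D)$ and $(1,1)$. The triangle is empty if and only if $\lambda^-=\emptyset$ along this path, that is, no particle visits $-1$. On the first and last segments this holds automatically. On the middle segment the walks are symmetric, so the reflection principle applies, with the reflection $\mathcal RF(z)=z^{-2}F(1/z)$.

Let $p_1=p(0,\sigma+o(1))$ be the midpoint of the middle segment, and let $k_1=0$. As in Lemma \ref{lem:det}, the probability equals $\det(1-\Pi e_1^{-1}\mathcal Re_1)$. The operator $\Pi e_1^{-1}\mathcal Re_1$ has the kernel
$$\frac{\det\big(\bp(z),\omega(1/z')\bp(1/z')\big)}{1/z'-z}\cdot\frac{e_1(z')}{e_1(1/z')}.$$
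Take $z,z'$ on the circle $\Re Z=-A$. The estimates for $z_*=1$ in the previous proof show that the determinant converges to that of the kernel $e^{-2Z'^3/3+2\sigma Z'}/(-Z-Z')$.

Write $1/(-Z-Z')=\int_0^\infty e^{v(Z+Z')}dv$, interchange the two factors of the operator, and rescale $v$. This gives the kernel $\operatorname{Ai}(v+v'+2^{2/3}\sigma)$ on $L^2(0,\infty)$. The corresponding determinant is $F_1(2^{2/3}\sigma)$ by \cite{FS}.
\end{proof}

\subsection{Return to permutations}
From now on $\theta$ is given by \eqref{eq:theta}, so that $n=\theta d-d^2/4$ and $n\leq\theta d\leq2n$.

\begin{lemma}\label{lem:depoisson}
Let $\mathcal E$ be the event of Lemma \ref{lem:goe}, or an event determined by the variables $c_l(p_j)$ in one of the three cases, with $l\geq1$ in case \textup{(E)}. Suppose that $\PP_{\theta'}(\mathcal E)\to L$ whenever $\theta'=\theta(1+O(n^{-1/2}))$. Then $\PP_\theta(\mathcal E\mid N=n)\to L$.
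\end{lemma}

\begin{proof}
\emph{The mean of $N$.} By Lemma \ref{lem:walks}, the total weight of all configurations is the Toeplitz determinant in the proof of Lemma \ref{lem:det}. It equals $\int_{U(d)}e^{\theta\Tr(\mathcal U+\mathcal U^*)}d\mathcal U$. Differentiating in $\theta$ gives $\E_\theta N=\theta\langle\Tr\mathcal U\rangle$, where the brackets denote the average for this weight.

By Heine's formula, the monic orthogonal polynomial of degree $d$ is $\langle\det(z-\mathcal U)\rangle$. The function
$$\langle\det(z-\mathcal U)\rangle\,e^{-d\int\log(z-v)\,d\nu(v)}-\tfrac12(\beta+\beta^{-1})$$
is analytic off $\Sigma$, and by Fact \ref{fact}(ii) it is $o(1)$ on a circle $|z-1|=C\sqrt b$. Its coefficient of $1/z$, which is $d\int v\,d\nu-\langle\Tr\mathcal U\rangle$, is therefore $o(\sqrt b)$. Expanding \eqref{eq:Phi} at infinity gives $\int v\,d\nu=1-b/2$. The same argument applies uniformly to the $\theta'$ in the statement, so
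$$\E_{\theta'}N=\theta'd-d^2/4+o(\sqrt n).$$

\emph{A weak limit.} Put $\varsigma^2=\theta d/2$ and $\widehat N=(N-n)/\varsigma$. Tilting $\PP_\theta$ by $e^{u\widehat N}$ gives $\PP_{\theta'}$ with $\theta'=\theta e^{u/2\varsigma}$, under which $\widehat N$ has mean $u+o(1)$. Integrating in $u$ gives $\E_\theta e^{u\widehat N}\to e^{u^2/2}$. The hypothesis then yields
$$\E_\theta\big[\mathbf 1_{\mathcal E}\,e^{u\widehat N}\big]\to Le^{u^2/2}\qquad(u\in\R).$$
So the measure $\PP_\theta(\mathcal E,\widehat N\in\cdot)$ converges weakly to $L$ times the standard normal law.

We will show that, for $|k-n|\leq n/8$,
\begin{equation}\label{eq:smooth}
\big|\PP_\theta(\mathcal E,N=k+1)-\PP_\theta(\mathcal E,N=k)\big|\leq C/n.
\end{equation}
Then $\varsigma\,\PP_\theta(\mathcal E,N=k)$ is uniformly Lipschitz in $(k-n)/\varsigma$, and its value at $k=n$ tends to $L/\sqrt{2\pi}$. Dividing by the same statement for the sure event proves the lemma. Passing to subsequences, we may assume that $b$ is bounded away from $0$ or that $b\to0$.

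\emph{Proof of \eqref{eq:smooth} for $b$ bounded away from $0$.} The $x_j$ and $D$ are now bounded away from $0$, and so are the $t_j$ in cases (A) and (P). Thus for a small fixed $\delta$ the event $\mathcal E$ does not depend on the points in $[0,\delta]^2$.

A decreasing chain which meets this square lies in the union of the square and the strips $[0,\delta]\times(\delta,1]$ and $(\delta,1]\times[0,\delta]$. For the unconditioned process, each of these three sets contains a decreasing chain of $l=\lceil d/3\rceil$ points with probability at most $(\delta\theta^2)^l/(l!)^2$. This is at most $e^{-\theta}$ if $\delta$ is small. By the Harris inequality the bound also holds under $\PP_\theta$.

Condition on the points outside the square. If neither strip contains such a chain, then every configuration in the square without such a chain is allowed. The conditional law in the square is then within $e^{-\theta}$ of the Poisson law in total variation. Consecutive probabilities of a Poisson variable of mean $\delta^2\theta^2\asymp n$ differ by $O(1/n)$, which gives \eqref{eq:smooth}.

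\emph{Proof of \eqref{eq:smooth} for $b\to0$.} Now $x_j,t_j\leq\frac12+o(1)$. Choose a path through the $p_j$ which ends with the segment from $(\frac34,\frac34)$ to $(1,1)$. For the triangle, use instead the path of Lemma \ref{lem:goe} and a piece of its middle segment of the same length. On this segment the walks run for time $\theta/4$, jumping at rate one in each direction. Cut this time into equal intervals of length about $\delta$.

A \emph{cell} is a pair consisting of a particle and an interval. Call a cell \emph{active} if during the interval the neighboring particles do not move, while the particle itself makes either one jump or three jumps of alternating directions. Replacing one of these possibilities by the other, with the same endpoints, does not change the set of sites visited. So it creates no collision, it preserves $\mathcal E$, and it preserves the set of active cells. It changes $N$ by one.

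Condition on the set of active cells and on the trajectories outside them. Then $N$ is a constant plus a binomial variable, with one trial for each active cell and with odds about $\delta^2/6$. Thus \eqref{eq:smooth} follows if, for some fixed $\delta$, it is exponentially unlikely in $n$ that $N\geq3n/4$ and fewer than $n/8$ cells are active.

Given $N$, the number of jumps on our segment is binomial with parameters $2N$ and $1/4$. If $N\geq3n/4$, it is at least $n/4$ except with probability $e^{-cn}$. Call a jump \emph{crowded} if the same particle or a neighbor makes another jump in the same interval. Every jump which is not crowded gives an active cell.

For the unconditioned walks, the number of crowded jumps is at most $\sum Y\mathbf 1_{Y\geq2}$. The sum runs over intervals and over pairs of consecutive particles, and $Y$ is the number of their jumps in the interval. The sum splits into two sums of at most $Cn/\delta$ independent terms. For each fixed $u>0$ we have $\E\exp(uY\mathbf 1_{Y\geq2})\leq1+C_u\delta^2$. Hence there are $n/8$ or more crowded jumps with probability at most
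$$2\exp(-un/16+CC_u\delta n).$$
This is at most $2e^{-5n}$ if $u=96$ and $\delta$ is small. The conditioning in Lemma \ref{lem:walks} has probability at least $e^{-2\theta d}\geq e^{-4n}$, since it is satisfied when there are no jumps. This proves \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:edge} and \ref{theo:main}]
We first work under $\PP_\theta$. By \eqref{eq:label}, $c_1(p_j)>k_j$ if and only if $N_j>k_j$. So Lemma \ref{lem:limit} gives the Poissonized form of Theorem \ref{theo:edge}(a) for $s\leq0$ and distinct $\tau_j$. Lemma \ref{lem:goe} gives that of Theorem \ref{theo:edge}(b). Formula \eqref{eq:label} and case (A) give that of Theorem \ref{theo:main}(a).

In case (P) we obtain
$$\PP_\theta\big(\widehat c_{l_j}(\tau_j)>\sigma_j\text{ for all }j\big)\longrightarrow
\PP\big(\mathcal N(\tau_j,\sigma_j)\geq l_j\text{ for all }j\big).$$
To see that no mass escapes to infinity, we need $\mathcal N(\tau,\sigma)\to\mp\infty$ in probability as $\sigma\to\pm\infty$. Far from the origin, on the scale of its mean spacing, the Pearcey kernel tends to the sine kernel \cite{BH}. Indeed, moving the contours in \eqref{eq:K} through the two non-real critical points of $f$ leaves as a residue a sine kernel of density $\asymp|\sigma|^{1/3}$, and the remaining integral is of smaller order. Hence each half-line contains bounded intervals which, with probability as close to one as we wish, hold as many Pearcey points as we wish. Since $\mathcal N(\tau,0)$ is finite, the required limits follow from Lemma \ref{lem:limit}.

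Thus the $\widehat c_l(\tau)$ converge jointly to finite variables $\mathcal P_l(\tau)$, and $\max\{l:\mathcal P_l(\tau)>\sigma\}$ has the finite-dimensional distributions of $\mathcal N(\tau,\sigma)$. By Lemma \ref{lem:limit} these points form the Pearcey process. The integral in \eqref{eq:law} extracts $\PP(\mathcal N\geq l)$ from the generating function of $\mathcal N$.

Next we check the hypothesis of Lemma \ref{lem:depoisson}. Replacing $\theta$ by $\theta(1+O(n^{-1/2}))$ changes $b$ by $O(\sqrt b/\theta)$. It changes $\ell$ by $O(\sqrt b/(\theta\ell))=o(\kappa/\theta)$, and $\kappa$ by a factor $1+o(1)$. For fixed $s$, or fixed $s_1$ and $s_2$, the explicit formulas show that the base point, $z_*$ and $h_p(y_1)$ are smooth functions of $\ell$ on the closed interval $[0,1]$. Moreover $h_p(y_1)=O(b)$, so the change in $\theta h_p(y_1)$ is $O(1/\ell)=o(\kappa)$. All these changes are negligible. Hence our limits also hold given $N=n$.

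It remains to replace coordinates by ranks. Given $N=n$, the fraction of points with first coordinate at most $x$ is $x+O(\sqrt{x/n})$ in probability, and likewise for the second coordinate. Recall that $n\asymp\theta^2b$. In case (E) this error is $O(1/(\theta\sqrt b))$. In cases (A) and (P) we have $x_j,t_j=O(b)$, so it is $O(1/\theta)$. In all cases it is $O(\kappa/(\theta M))$.

Each $c_l(p)$ weakly increases when $p$ moves left or up. With probability tending to one, its value for the diagram of $\pi_n$ at $p_j$ therefore lies between its values for the point process at
$$p_j\pm\frac\kappa{\theta\sqrt M}\,(-1,1).$$
Both shifts are negligible, so the joint distribution functions for $\pi_n$ have the same limits. Similarly, $\max_i(i-\pi_n(i))/n$ differs from the maximum of $x-t$ over the points by $O(n^{-1/2})=o(\kappa/\theta)$ in probability. This proves Theorem \ref{theo:main} and Theorem \ref{theo:edge}(b).

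Two restrictions remain in Theorem \ref{theo:edge}(a). If some of the $\tau_j$ coincide, move them apart by small fixed amounts. Apply the case of two distinct times, and use the continuity of the Airy lines and the fact that $\mathcal A_l(\tau)$ has no atoms. This shows that the limiting probability that the move changes $c_1(p(\tau_j,\sigma_j))$ can be made arbitrarily small. Finally, reflection in the antidiagonal preserves the law of $\pi_n$ and the meaning of $c_1$, and it maps $(s,\tau,\sigma)$ to $(-s,-\tau,\sigma)$. The Airy line ensemble is invariant under time reversal, so the case $s>0$ follows.
\end{proof}

\end{document}
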